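\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bf Complex Moments of the Derivative of the Riemann Zeta Function\\ near the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Najnudel and Wei recently evaluated the complex moments of $|\zeta'(\sigma+\ii t)|$ when first $T\to\infty$ and then $\sigma\downarrow1/2$, confirming a conjecture of Simm and Wei under the Lindel\"of hypothesis. We allow $\sigma$ to depend on $T$. Put $\delta=2\sigma-1$ and $s=k+\ii b$ with $k>0$. We show that the normalized $2s$-th moment over $[T,2T]$ equals the conjectured constant up to an error $O(\delta+\delta^{-b^2}(\delta\log T)^{-1-k})$, unconditionally for $k\le2$ and under the Riemann hypothesis for all $k$. For real $s$ this covers the whole range $\delta\to0$, $\delta\log T\to\infty$, and we prove that the formula in this range is equivalent to the sharp upper bound for the $2s$-th moment of $\zeta$ on the critical line. The corresponding lower bound, with the exact constant, holds unconditionally for every real $s>-1$. For the random Euler product we obtain a complete asymptotic expansion in the largest possible half-plane, $\Re(s)>-1$.

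\medskip
\noindent{\bf Keywords:} Riemann zeta function, complex moments, random Euler products, mesoscopic regime

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 11M06, 11K65, 60E10
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

To the right of the critical line, the mean values of the Riemann zeta function are expected to be determined by its Euler product. Hardy and Littlewood \cite{HL} showed that this expectation, for all even integer moments, is equivalent to the Lindel\"of hypothesis. Simm and Wei \cite{SW} considered the derivative $\zeta'$, and used characteristic polynomials of random unitary matrices to predict how its moments grow near the critical line. Throughout the paper we write
\[
\frac12<\sigma\le1,\qquad \delta=2\sigma-1,\qquad \psi=\delta\log T,\qquad s=k+\ii b\quad(k,b\in\mathbb R),
\]
and, with $(s)_n$ the rising factorial,
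\[
a_s=\prod_p(1-p^{-1})^{s^2}\sum_{n\ge0}\Big(\frac{(s)_n}{n!}\Big)^2p^{-n},
\qquad
g(s,h)=\e^{-s^2}\Gamma(h+1)\,{}_1F_1(h+1;1;s^2).
\]

\begin{con}[Simm--Wei]\label{con:SW}
If $\Re(s)>0$, then
\[
\lim_{\sigma\downarrow1/2}\ \delta^{s^2+2s}\lim_{T\to\infty}\frac1T\int_1^T|\zeta'(\sigma+\ii t)|^{2s}\dd t=a_s\,g(s,s).
\]
\end{con}

Simm and Wei verified this for $s=1,2$, and under the Lindel\"of hypothesis for all positive integers. Grover, Mezzadri and Simm \cite{GMS} treated integer moments of higher derivatives. Najnudel and Wei \cite{NW} then proved Conjecture~\ref{con:SW} under the Lindel\"of hypothesis, and unconditionally for $0<\Re(s)<2$. They identify the inner limit with a moment of the derivative of the random Euler product
\[
\zeta(w,X)=\prod_p(1-X(p)p^{-w})^{-1},\qquad\Re(w)>1/2,
\]
where the $X(p)$ are independent and uniform on the unit circle, and they find the leading term of that moment for $\Re(s)>0$.

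In all of these results $T$ tends to infinity before $\sigma$ moves. Simm and Wei \cite[Section~1.3]{SW} also raised the question of uniformity, and predicted that for integer $s$ the asymptotics persist when $\delta\gg(\log T)^{-\alpha}$ with $\alpha<1$. This question is tied to the bound
\begin{equation}\label{eq:sharp}
I_k(T):=\frac1T\int_0^T|\zeta(\tfrac12+\ii t)|^{2k}\dd t\ll(\log T)^{k^2}.
\end{equation}
Heap, Radziwi{\l}{\l} and Soundararajan \cite{HRS} proved \eqref{eq:sharp} for $0<k\le2$, and Harper \cite{Harper} proved it for all $k>0$ under the Riemann hypothesis. Analogous bounds for joint moments of $\zeta$ and $\zeta'$ on the critical line are due to Curran and Heycock \cite{CH}. For $\zeta$ itself, Radziwi{\l}{\l} \cite{Rad} used \eqref{eq:sharp} to obtain, under the Riemann hypothesis, asymptotic formulae slightly off the critical line for real $0<k<2+2/11$. Under that hypothesis $\zeta^k$ is holomorphic to the right of the line, away from the real axis. The same is not true of $(\zeta')^s$ for non-integer $s$, because $\zeta'$ has zeros there.

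In the present paper we prove a uniform version of Conjecture~\ref{con:SW} for complex exponents, with an error term. For real exponents both the range of $\sigma$ and the hypothesis are optimal.

\subsection{Main results}

Our first result extends \cite[Theorem~1.2]{NW} from $\Re(s)>0$ to $\Re(s)>-1$, and from the leading term to all orders. We state it for joint moments. The moments of the derivative are the case $h=s$.

\begin{thm}\label{thm:random}
Let $s,h\in\mathbb C$ with $\Re(h)>-1$. There are coefficients $c_n(s,h)$, with $c_0(s,h)=a_s\,g(s,h)$, such that for every $N\ge1$ and $0<\delta\le1$,
\[
\delta^{s^2+2h}\,\E\big[|\zeta(\sigma,X)|^{2s-2h}|\zeta'(\sigma,X)|^{2h}\big]=\sum_{n=0}^{N-1}c_n(s,h)\delta^n+O_N(\delta^N),
\]
locally uniformly in $(s,h)$. If $\Re(h)\le-1$ and $\delta$ is small enough, the random variable on the left is not integrable.
\end{thm}

The next theorem is our main result. It is a quantitative and uniform version of \cite[Theorem~1.3]{NW}.

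\begin{thm}\label{thm:compare}
Let $k=\Re(s)>0$, and suppose that $h=s$ or $0<\Re(h)<k$. There are $c_*,\psi_0>0$, depending only on $s$ and $h$, with the following property. If $\psi\ge\psi_0$ and
\begin{equation}\label{eq:hyp}
I_k(4T)\le\delta^{-k^2}T^{c_*\delta},
\end{equation}
then
\begin{multline*}
\frac1T\int_T^{2T}|\zeta(\sigma+\ii t)|^{2s-2h}|\zeta'(\sigma+\ii t)|^{2h}\dd t\\
=\E\big[|\zeta(\sigma,X)|^{2s-2h}|\zeta'(\sigma,X)|^{2h}\big]+O_{s,h}\big(\delta^{-k^2-2\Re(h)}\psi^{-1-\Re(h)}\big).
\end{multline*}
\end{thm}

The bound \eqref{eq:sharp} implies \eqref{eq:hyp} once $\psi$ is large, and so the two theorems have the following consequence.

\begin{cor}\label{cor:main}
Let $s=k+\ii b$ with $k>0$, and suppose that \eqref{eq:sharp} holds. This is the case unconditionally if $k\le2$, and for every $k$ under the Riemann hypothesis. Then, uniformly for $1/2<\sigma\le1$ and $\psi\ge\psi_0(s)$,
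\[
\frac1T\int_T^{2T}|\zeta'(\sigma+\ii t)|^{2s}\dd t=\frac{a_s\,g(s,s)+O_s\big(\delta+\delta^{-b^2}\psi^{-1-k}\big)}{(2\sigma-1)^{s^2+2s}}.
\]
The error term tends to zero whenever
\begin{equation}\label{eq:range}
\delta\to0\qquad\text{and}\qquad\delta\,(\log T)^{(1+k)/(1+k+b^2)}\to\infty.
\end{equation}
\end{cor}

For real $s$, the second condition in \eqref{eq:range} says only that $\psi\to\infty$, however slowly. It cannot be dropped. For $s=1$ and fixed $\psi$, Ingham's mean value theorem \cite{Ingham} shows that the normalized moment tends to $\int_0^\psi x^2\e^{-x}\dd x$, which is smaller than $a_1g(1,1)=2$. The hypothesis \eqref{eq:sharp} cannot be weakened either.

\begin{thm}\label{thm:equiv}
Let $k>0$.
\begin{enumerate}
\item[\rm(i)] The bound \eqref{eq:sharp} holds if and only if
\begin{equation}\label{eq:joint}
\frac{\delta^{k^2+2k}}T\int_T^{2T}|\zeta'(\sigma+\ii t)|^{2k}\dd t\longrightarrow a_k\,g(k,k)\qquad\text{as }\delta\to0\text{ and }\psi\to\infty\text{ jointly}.
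\end{equation}
\item[\rm(ii)] Conjecture~\ref{con:SW} holds at $s=k$ if and only if $I_k(T)\ll_\epsilon T^\epsilon$ for every $\epsilon>0$. In that case it holds on the whole line $\Re(s)=k$. In particular, it holds unconditionally for $0<\Re(s)\le2$.
\end{enumerate}
\end{thm}

One half of \eqref{eq:joint} needs no hypothesis, and it extends to negative exponents.

\begin{thm}\label{thm:lower}
For every real $k>-1$, as $\delta\to0$ and $\psi\to\infty$, one has unconditionally
\[
\frac1T\int_T^{2T}|\zeta'(\sigma+\ii t)|^{2k}\dd t\ge\frac{a_k\,g(k,k)+o(1)}{(2\sigma-1)^{k^2+2k}}.
\]
\end{thm}

Two questions are left open. For non-real $s$ we reach only the range \eqref{eq:range}, and not the full range $\psi\to\infty$. The main term is then smaller, by a factor of order $\delta^{b^2}$, than the mean of the absolute value of the integrand, and our error term does not detect this cancellation. Secondly, we prove no upper bound for negative moments of $\zeta'(\sigma+\ii t)$. Even their finiteness on all lines would bound the multiplicities of the zeros of $\zeta'$.

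\subsection{The random model via an exact factorization}

Following Najnudel and Wei, we consider the distribution of
\[
W=\delta\,\frac{\zeta'}{\zeta}(\sigma,X)
\]
under the weight $|\zeta(\sigma,X)|^{2s}$, that is, the complex measure
$\nu_{\sigma,s}(B)=\delta^{s^2}\E[|\zeta(\sigma,X)|^{2s}\mathbf 1_{\{W\in B\}}]$ on $\mathbb C$. For $\Re(s)>0$ they proved that its Fourier transform converges to a Gaussian and decays rapidly. We show that, for every $s$, the transform is exactly a Gaussian times a holomorphic function of $\delta$ and $\delta\xi$, where $\xi$ is the frequency. Fourier inversion then gives the following result. The use of Fourier decay to reach negative moments appears for random matrices in \cite{SW}.

\begin{prop}\label{prop:density}
For every $s\in\mathbb C$ the measure $\nu_{\sigma,s}$ has a continuous density $\varrho_{\sigma,s}$. There are polynomials $B_{n,s}$, with $B_{0,s}=a_s$, such that for every $N\ge1$,
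\[
\varrho_{\sigma,s}(z)=\frac1\pi\e^{-(x+s)^2-y^2}\sum_{n=0}^{N-1}\delta^nB_{n,s}(x,y)+O_N\big(\delta^N\e^{-|z|}\big),
\]
uniformly in $z=x+\ii y$ and $0<\delta\le1$, and locally uniformly in $s$.
\end{prop}

\subsection{Mean values via polynomial approximation}

To prove Theorem~\ref{thm:compare} we approximate $\zeta$ by a modified Euler product $Z_*$, and $\delta\zeta'$ by $Z_*Y$, where $Y$ is a short sum over prime powers. The approximation is in $L^{2k}$ and uses no information on zeros. We then compare the Fourier transform of $Y$, under the weight $|Z_*|^{2s}$, with that of $\nu_{\sigma,s}$, for frequencies up to a constant times $\psi^{1/2}$. This resolves the singularity of $|z|^{2h}$ at the origin down to scale $\psi^{-1/2}$, which accounts for the factor $\psi^{-1-\Re(h)}$.

The method of splitting the primes into blocks and truncating an exponential series on each block comes from Harper \cite{Harper} and Radziwi{\l}{\l} and Soundararajan \cite{RS}. Here the truncation degrees are graded on both sides of the scale $\log p=1/\delta$, and this gives the frequency range $\psi^{1/2}$ without a logarithmic loss. Comparisons of characteristic functions followed by band-limited smoothing were used for unweighted value distributions in \cite{Lester,LLR,HaLee}. Our use of convexity follows Heath-Brown \cite{HB}. The twisted second moment enters the proof of Theorem~\ref{thm:lower} in the manner of Heap and Soundararajan \cite{HS}.

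\section{Complex moments of the random Euler product}\label{sec:random}

In this section we prove Proposition~\ref{prop:density} and deduce Theorem~\ref{thm:random}.

\subsection{Preliminary estimates}

Extend $X$ completely multiplicatively. Almost surely, the product $\zeta(w,X)$ and the series $\sum X(n)n^{-w}$ converge locally uniformly on $\Re(w)>1/2$ and agree there, and
\[
\log\zeta(w,X)=\sum_{n\ge2}\frac{\Lambda(n)X(n)}{n^w\log n},\qquad W=-\delta\sum_n\frac{\Lambda(n)X(n)}{n^\sigma};
\]
see \cite[Proposition~3.2.9]{Kowalski} and \cite[Section~2.3]{NW}. Series over prime powers are summed prime by prime. The letters $c$ and $C$ denote positive constants that may change from line to line.

We use the following standard consequences of the estimates of Chebyshev and Mertens. For $0<\delta\le1$, $\lambda\ge\delta$, $x\ge2$ and $n=1,2$,
\begin{gather}
\sum_p\frac1{p^{1+\delta}}=\log\frac1\delta+O(1),\qquad\sum_p\frac{(\delta\log p)^n}{p^{1+\delta}}\ll1,\label{eq:primes1}\\
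\sum_p\frac{\min(1,\lambda\log p)}{p^{1+\delta}}\ll\log\frac{2\lambda}\delta,\qquad\sum_{p>x}\frac{(\delta\log p)^2}{p^{1+\delta}}\gg x^{-\delta}.\label{eq:primes2}
\end{gather}

\begin{lem}\label{lem:exp}
Let $G=\sum c(n)X(n)$ be a series over prime powers with $|c(n)|\le Bn^{-2/5}$ and $\sum_p|c(p)|^2<\infty$. Then
\[
\E\,\e^{2\Re G}\asymp_B\exp\Big(\sum_p|c(p)|^2\Big).
\]
\end{lem}

\begin{proof}
Let $G_p$ be the contribution of the powers of $p$. The $G_p$ are independent and centered, and $G_p\ll_Bp^{-2/5}$. Taylor's formula gives $\E\,\e^{2\Re G_p}=1+|c(p)|^2+O_B(p^{-6/5})$, and this expectation is at least $1$ by Jensen's inequality. Its logarithm is therefore $|c(p)|^2+O_B(p^{-6/5})$. This proves the estimate uniformly for the partial sums of $\sum_pG_p$. These converge almost surely, and the same estimate for $2G$ provides the uniform integrability needed to pass to the limit.
\end{proof}

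\subsection{The weighted Fourier transform and proof of Proposition~\ref{prop:density}}

For $\xi\in\mathbb C^2$ and $z\in\mathbb C$, write $\xi\cdot z=\xi_1\Re z+\xi_2\Im z$ and $\xi^2=\xi_1^2+\xi_2^2$.

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $s$ lie in a fixed compact set, and put $H(\xi)=\int\e^{\ii\xi\cdot z}\dd\nu_{\sigma,s}(z)$. By independence, with uniform integrability supplied by Lemma~\ref{lem:exp},
\[
H(\xi)=\delta^{s^2}\prod_p\Phi_p(\delta,\delta\xi),
\]
where, with $r=p^{-(1+\delta)/2}$,
\[
\Phi_p(\delta,\tau)=\frac1{2\pi}\int_0^{2\pi}\exp\Big(\sum_{n\ge1}r^n\Big[\Big(\frac{2s}n-\ii\tau_1\log p\Big)\cos nu-\ii\tau_2(\log p)\sin nu\Big]\Big)\dd u.
\]
The exponent has mean zero and is $O(\lambda_p)$, where $\lambda_p=|r|(1+|\tau|\log p)$. Hence, whenever $\lambda_p$ is bounded,
\begin{equation}\label{eq:local}
\Phi_p=1+q_p+O(\lambda_p^3),\qquad q_p=p^{-1-\delta}\Big(s^2-\ii s\tau_1\log p-\frac{\tau^2}4(\log p)^2\Big).
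\end{equation}

\emph{Small frequencies.} The expansion \eqref{eq:local} is also valid for complex $|\delta|\le1/10$ and $|\tau|\le2$. There $\lambda_p^3\ll p^{-4/3}$, so $\prod_p\Phi_p\e^{-q_p}$ converges uniformly. Write $\sum_pp^{-1-\delta}=\log(1/\delta)+E(\delta)$. The function $E$ extends holomorphically to $|\delta|\le1/10$, and $E(0)=\sum_p(\log(1-1/p)+1/p)$. Differentiating twice to evaluate $\sum_pq_p$, we obtain, for $0<\delta<1/10$ and $\delta|\xi|<2$,
\begin{equation}\label{eq:factor}
H(\xi)=\e^{-\ii s\xi_1-\xi^2/4}\,\mathcal A(\delta,\delta\xi),
\end{equation}
where
\[
\mathcal A(\delta,\tau)=\exp\Big(s^2E(\delta)+\ii s\tau_1E'(\delta)-\frac{\tau^2}4E''(\delta)\Big)\prod_p\Phi_p\e^{-q_p}
\]
is bounded and holomorphic for $|\delta|<1/10$, $|\tau|<2$. The binomial series gives $\Phi_p(0,0)=\sum_n((s)_n/n!)^2p^{-n}$, so $\mathcal A(0,0)=a_s$. By Taylor's theorem there are polynomials $\mathcal A_n$, with $\mathcal A_0=a_s$, such that
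\begin{equation}\label{eq:taylor}
\mathcal A(\delta,\delta\xi)=\sum_{n<N}\delta^n\mathcal A_n(\xi)+O\big(\delta^N(1+|\xi|)^N\big)\qquad(\delta\le1/20,\ |\xi|\le1/\delta).
\end{equation}

\emph{Large frequencies.} Now let $0<\delta\le1$, $|\Im\xi|\le1$ and $\tau=\delta\xi$. Taking absolute values inside the integral defining $\Phi_p$ replaces $s$ by $k$ and $\tau$ by $\ii\Im\tau$. So \eqref{eq:local} gives
\begin{equation}\label{eq:crude}
\log|\Phi_p|\le Cp^{-1-\delta}(1+\delta\log p)^2,
\end{equation}
and $H(\xi)\ll\delta^{-C}$ by \eqref{eq:primes1}. Suppose in addition that $|\xi|\ge1/\delta$ and that $|\xi|$ exceeds a large constant. For $p>x:=|\xi|^{3/(1+\delta)}$ we have $r<|\xi|^{-3/2}$ and $\lambda_p\ll|\xi|r^{5/6}\le|\xi|^{-1/4}$. For these primes \eqref{eq:local} gives
\[
\log|\Phi_p|=\Re q_p+O(\lambda_p^3)\le p^{-1-\delta}\Big(C-\frac18|\xi|^2(\delta\log p)^2\Big).
\]
Use \eqref{eq:crude} for $p\le x$ and \eqref{eq:primes2} for $p>x$. Since $x^{-\delta}\ge|\xi|^{-3/2}$, we get
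\[
H(\xi)\ll\delta^{-C}\exp(-c|\xi|^2x^{-\delta})\le|\xi|^C\exp(-c|\xi|^{1/2}).
\]

\emph{Inversion.} Together with \eqref{eq:factor} and \eqref{eq:taylor}, these bounds show that
\[
H(\xi)-\e^{-\ii s\xi_1-\xi^2/4}\sum_{n<N}\delta^n\mathcal A_n(\xi)\ll\delta^N(1+|\xi|)^{-3}\qquad(0<\delta\le1,\ |\Im\xi|\le1).
\]
In particular $H$ is integrable on $\mathbb R^2$, so $\nu_{\sigma,s}$ has a continuous density. The function $\e^{-\ii s\xi_1-\xi^2/4}\mathcal A_n(\xi)$ is the Fourier transform of $\pi^{-1}\e^{-(x+s)^2-y^2}B_{n,s}(x,y)$ for a polynomial $B_{n,s}$, and $B_{0,s}=a_s$. Let $\Delta(z)$ be the remainder in the proposition. For a unit vector $u\in\mathbb R^2$, the Fourier transform of $\e^{u\cdot z}\Delta(z)$ at real $\xi$ is the left-hand side above, evaluated at $\xi-\ii u$. Fourier inversion gives $\e^{u\cdot z}\Delta(z)\ll\delta^N$, and we choose $u$ in the direction of $z$.
\end{proof}

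\subsection{Proof of Theorem~\ref{thm:random}}

\begin{proof}
We have $\delta^{2h}|\zeta|^{2s-2h}|\zeta'|^{2h}=|\zeta|^{2s}|W|^{2h}$, where $\zeta$ and $\zeta'$ are evaluated at $(\sigma,X)$. The expectation of its absolute value is $\delta^{-k^2}\int|z|^{2\Re h}\varrho_{\sigma,k}(z)\dd^2z$. By Proposition~\ref{prop:density}, this is finite for $\Re(h)>-1$. It is infinite for $\Re(h)\le-1$ and small $\delta$, because $\varrho_{\sigma,k}(0)=a_k\e^{-k^2}/\pi+O(\delta)>0$.

For $\Re(h)>-1$, the left-hand side in the theorem is $\int|z|^{2h}\varrho_{\sigma,s}(z)\dd^2z$, and we integrate the expansion in Proposition~\ref{prop:density} term by term. In polar coordinates, the leading coefficient is $a_s$ times
\[
\frac{\e^{-s^2}}\pi\int_0^\infty\!\!\int_0^{2\pi}r^{2h+1}\e^{-r^2-2sr\cos u}\dd u\dd r=\e^{-s^2}\sum_{n\ge0}\frac{s^{2n}\,\Gamma(h+n+1)}{(n!)^2}=g(s,h).\qedhere
\]
\end{proof}

\section{Comparison with the random model via polynomial approximation}\label{sec:poly}

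The results of this section are unconditional and hold for any fixed $s=k+\ii b\in\mathbb C$. From now on, constants may depend on $s$ and $h$, and $\psi$ is sufficiently large. Note that $\log T\ge\psi$ and $\log T\ge1/\delta$. We call a quantity \emph{negligible} if it is $O(\exp(-c\psi^{1/4}))$ for some $c>0$. A negligible quantity remains so when multiplied by a fixed power of $\psi$ or raised to a fixed positive power.

\subsection{Truncated Dirichlet series}

Let $\E_T$ denote the mean over $t\in[T,2T]$, where functions of finitely many $X(p)$ are evaluated at $X(p)=p^{-\ii t}$. By a \emph{polynomial of height at most $M$} we mean a sum
\[
Q=\sum_{(u,v)=1,\ uv\le M}c(u/v)X(u)\overline{X(v)}.
\]
Heights are submultiplicative. The sum has at most $M^2$ terms, each $|c(u/v)|$ is at most $\E|Q|$, and $|\log(u/v)|\ge1/M$ unless $u=v=1$. Integrating term by term, we find that
\begin{equation}\label{eq:mean}
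|\E_TQ-\E Q|\le2T^{-1/4}\,\E|Q|\qquad\text{if $Q$ has height at most }T^{1/4}.
\end{equation}
Set
\[
m=\max(1,\lceil k\rceil),\qquad\theta=\frac1{20(m+1)},\qquad\ell=\frac\theta2\log T,\qquad P=\exp(\psi^{1/4}/\delta).
\]
Fix a smooth function $V$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $d\in\{0,1\}$ define
\begin{gather*}
L=\sum_{2\le n\le P}\frac{\Lambda(n)X(n)}{n^\sigma\log n},\qquad Z=\e^L,\qquad Y=-\delta\sum_{n\le P}\frac{\Lambda(n)X(n)}{n^\sigma},\\
S_d=\sum_n(-\delta\log n)^d\,V\Big(\frac{\log n}\ell\Big)\frac{X(n)}{n^\sigma}.
\end{gather*}
The polynomials $Y$ and $S_d$ have height at most $T^\theta$. We first record a formula for the error made in replacing $\delta^d\zeta^{(d)}$ by $S_d$.

\begin{lem}\label{lem:mellin}
Let $d\in\{0,1\}$ and $\lambda\in\{\delta/4,\delta/2\}$. There is a function $\mathcal K$, with $\mathcal K(y)\ll_A\psi\,\e^{-\lambda\ell}(1+|y|)^{-A}$ for every $A$, such that for $t\in[T,2T]$ and $X(p)=p^{-\ii t}$,
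\begin{equation}\label{eq:mellinT}
\delta^d\zeta^{(d)}(\sigma+\ii t)-S_d=\int_{|y|\le\sqrt T}\zeta(\sigma-\lambda+\ii t+\ii y/\ell)\,\mathcal K(y)\dd y+O(T^{-1}).
\end{equation}
If $\lambda=\delta/4$, then also, almost surely,
\begin{equation}\label{eq:mellinX}
\delta^d\zeta^{(d)}(\sigma,X)-S_d=\int_{\mathbb R}\zeta(\sigma-\lambda+\ii y/\ell,X)\,\mathcal K(y)\dd y.
\end{equation}
\end{lem}

\begin{proof}
Let $\widetilde V(z)=-z^{-1}\int_1^2V'(x)\e^{zx}\dd x$, which equals $\int_{\mathbb R}V(x)\e^{zx}\dd x$ for $\Re z>0$. The function $\widetilde V(z)-1/z$ is entire. Integration by parts gives $\widetilde V^{(d)}(z)\ll_A(\e^{\Re z}+\e^{2\Re z})|z|^{-A}$ for $|z|\ge1$. By Laplace inversion, at $X(p)=p^{-\ii t}$,
\[
S_d=\frac{(-\delta\ell)^d}{2\pi\ii}\int_{\Re z=\ell}\zeta(\sigma+\ii t+z/\ell)\,\widetilde V^{(d)}(z)\dd z.
\]
Move the line to $\Re z=-\lambda\ell\le-1$. The pole at $z=0$ contributes $\delta^d\zeta^{(d)}(\sigma+\ii t)$. The pole of $\zeta$ and the range $|\Im z|>\sqrt T$ contribute $O(T^{-1})$. This gives \eqref{eq:mellinT} with $\mathcal K(y)=-(2\pi)^{-1}(-\delta\ell)^d\,\widetilde V^{(d)}(-\lambda\ell+\ii y)$.

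The integral in \eqref{eq:mellinX} converges in $L^2(\mathbb P)$, since $\sigma-\delta/4>1/2$. The same contour shift, with $n^{-w}$ in place of $\zeta(w)$, shows that the two sides have the same coefficient of $X(n)$ for every $n$.
\end{proof}

\subsection{Estimates under a tilted measure}

By Lemma~\ref{lem:exp} and \eqref{eq:primes1}, $\E|Z|^{2k}\asymp\delta^{-k^2}$. Define
\[
\widetilde\E f=\frac{\E[|Z|^{2k}f]}{\E|Z|^{2k}},\qquad\|f\|_q=(\widetilde\E|f|^q)^{1/q}.
\]
The weight is a product over primes, so the $X(p)$ are independent under $\widetilde\E$. Let $G$ be as in Lemma~\ref{lem:exp}. Applying that lemma to $kL$ and to $kL+qG/2$ gives
\begin{equation}\label{eq:tilt}
\|\e^G\|_q\ll_{q,B}\exp(C_q\cN(G)),\qquad\cN(G):=\sum_p\big(|c(p)|^2+|c(p)|p^{-\sigma}\big).
\end{equation}
If $B$ and $\cN(G)$ are bounded, then \eqref{eq:tilt} for $\pm2G$ and $\pm2\ii G$ shows that $\|\e^{|G|}\|_q\ll_q1$.

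\begin{lem}\label{lem:tilted}
Fix $q\ge1$, $w\in\mathbb C$ and $d\in\{0,1\}$. Then $\|Y\|_q\ll1$, and
\[
\|W-Y\|_q,\qquad\big\||\zeta(\sigma,X)/Z|^{2w}-1\big\|_q,\qquad\|S_d/Z-Y^d\|_q
\]
are negligible.
\end{lem}

\begin{proof}
The coefficients of $Y$ are $O(n^{-1/2})$, and $\cN(Y)\ll1$ by \eqref{eq:primes1}. Hence $\|Y\|_q\ll1$.

Put $D=\log\zeta(\sigma,X)-L$. The series $P^{\delta/4}D$ and $P^{\delta/4}(W-Y)$ are supported on $n>P$, with coefficients $O(n^{-1/2-\delta/8})$. Since $\delta\log P\ge1$, both have $\cN\ll1$ by \eqref{eq:primes1}. They therefore have bounded exponential moments of every fixed order. As $P^{-\delta/4}$ is negligible, so are all fixed norms of $W-Y$, of $|\e^D|^{2w}-1$, and of
\[
\delta^d\zeta^{(d)}(\sigma,X)/Z-Y^d=\e^DW^d-Y^d.
\]

It remains to bound $(\delta^d\zeta^{(d)}(\sigma,X)-S_d)/Z$. Let $G=\log\zeta(\sigma-\delta/4+\ii y/\ell,X)-L$. Since $\delta\ell\ge1$ and $\delta\log P\ge1$, its coefficients satisfy
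\[
|c(n)|\le2n^{-1/2},\qquad c(p)\ll p^{-1/2-\delta/4}\min\big(1,\delta(1+|y|)\log p\big).
\]
Thus $\cN(G)\ll\log(2+|y|)$ by \eqref{eq:primes2}, and $\|\e^G\|_q\ll(2+|y|)^{C_q}$. By \eqref{eq:mellinX} and Minkowski's inequality, the norm in question is $O(\psi\,\e^{-\delta\ell/4})$, which is negligible.
\end{proof}

\subsection{Polynomial approximation of the Euler product}

For $0\le j\le\lceil\log\log P\rceil$, let $\mathcal P_j$ be the set of primes $p\le P$ with $\e^{j-1}<\log p\le\e^j$. Let $L_j$ and $Y_j$ be the parts of $L$ and $Y$ supported on powers of these primes. Put
\[
x_j=\delta\e^j,\qquad\omega_j=\min(x_j^{-1/2},x_j^{-2}),\qquad K_j=\lceil\theta\psi\omega_j/20\rceil.
\]
Since $x_j\le\e\psi^{1/4}$ and $\sum_jx_j\omega_j\le5$, we have
\begin{equation}\label{eq:K}
K_j\gg\psi^{1/2},\qquad2\sum_jK_j\e^j\le\theta\log T.
\end{equation}
The $\omega_j$ decrease geometrically, so $\sum_j\e^{-cK_j}$ is negligible for every fixed $c>0$. By Mertens' theorem,
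\begin{equation}\label{eq:block}
\sum_{p\in\mathcal P_j}\frac1{p^{2\sigma}}\ll1,\qquad\sum_{p\in\mathcal P_j}\frac{(\delta\log p)^n}{p^{2\sigma}}\ll x_j^n\e^{-x_j/\e}\ll\omega_j\quad(n=1,2).
\end{equation}

Let $\eta,\varepsilon\in(0,1)$ be constants, to be chosen in this order, and set
\[
R=\varepsilon\psi^{1/2},\qquad v_j=\bigg(\Big|\sum_{p\in\mathcal P_j}\frac{X(p)}{p^\sigma}\Big|^2+R^2\Big|\sum_{p\in\mathcal P_j}\frac{\delta(\log p)X(p)}{p^\sigma}\Big|^2\bigg)^{1/2}.
\]
We modify $Z$ by deleting the blocks on which $v_j$ is large. With $\Omega_j=\{v_j\le\eta K_j\}$, define
\[
L_*=\sum_jL_j\mathbf 1_{\Omega_j},\qquad Z_*=\e^{L_*}.
\]
Errors will be measured by
\[
\rho_j=\e^{-K_j/10}+\Big(\frac{2v_j}{\eta K_j}\Big)^{2K_j},\qquad\cR=\prod_j(1+\rho_j)-1.
\]
By \eqref{eq:K}, $\cR$ is a nonnegative polynomial of height at most $T^\theta$. The inequalities in the next lemma hold for every value of $X$, so they can be used under both $\E$ and $\E_T$.

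\begin{lem}\label{lem:approx}
There is a choice of $\eta$, independent of $\varepsilon$, for which the following holds. Let $\alpha,\beta\in\mathbb C$ have modulus at most $|s|+m+1$, let $\xi\in\mathbb R^2$ with $|\xi|\le R$, and put
\[
F=\exp(\alpha L_*+\beta\overline{L_*}+\ii\xi\cdot Y).
\]
Then there is a polynomial $U$ of height at most $T^\theta$ such that $|U-F|\le|F|\cR$. If $\alpha=\beta\in\mathbb R$ and $\xi=0$, we may also require $U\ge F$.
\end{lem}

\begin{proof}
Write $F=\prod_jf_j$, where $f_j=\exp((\alpha L_j+\beta\overline{L_j})\mathbf 1_{\Omega_j}+\ii\xi\cdot Y_j)$. Fix $j$ and put $K=K_j$. The sum $\alpha L_j+\beta\overline{L_j}+\ii\xi\cdot Y_j$ is a finite linear combination of terms $X(p)^n$ and $\overline{X(p)}{}^n$ with $n\ge1$. Multiply each such term by $z^n$, and call the result $\varphi(z)$. For $|z|\le5/4<\sqrt2$, the terms with $n=1$ contribute $O(|z|v_j)$, and by \eqref{eq:block} the others contribute $O(1+R\omega_j)$. For large $\psi$ we have $1+R\omega_j\le\eta K$. So there is $C_1\ge1$, depending only on $s$, such that
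\[
|\varphi(z)|\le C_1(|z|v_j+\eta K)\qquad(|z|\le5/4).
\]
Take $\eta=1/(100C_1)$. On $\Omega_j$ we have $f_j=\e^{\varphi(1)}$, and off $\Omega_j$ we have $|f_j|=1$. Hence $|f_j|\ge\e^{-K/50}$ everywhere.

Let $u_j$ be the sum of the Taylor coefficients of $\e^{\varphi(z)}$ of orders $0,\dots,K-1$. It is a polynomial in $X$ of height at most $\exp(K\e^j)$. On $\Omega_j$, Cauchy's estimate on the circle $|z|=5/4$ gives
\[
|u_j-f_j|\le5(4/5)^K\e^{9K/400}\le5\e^{-K/5}.
\]
Off $\Omega_j$, Cauchy's estimate on the circle $|z|=\eta K/v_j<1$ gives
\[
|u_j-f_j|\le(K+1)\e^{K/50}\Big(\frac{v_j}{\eta K}\Big)^K.
\]
Since $K$ is large, in both cases
\[
|u_j-f_j|\le\tfrac12\e^{-K/50}\rho_j\le\tfrac12|f_j|\rho_j.
\]
So $U=\prod_ju_j$ satisfies $|U-F|\le|F|\cR$. If $\alpha=\beta\in\mathbb R$ and $\xi=0$, then $u_j$ is real and
\[
f_j\le u_j+\tfrac12\e^{-K/50}\rho_j\le f_j(1+\rho_j).
\]
In this case we take for $U$ the product of the middle terms. The bound on the height follows from \eqref{eq:K}.
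\end{proof}

We next show that these errors are small in the random model.

\begin{lem}\label{lem:errors}
If $\varepsilon$ is small enough, then $\|\cR\|_{8(m+1)}$ is negligible. So is
\[
\big\|\exp\big(\alpha(L_*-L)+\beta\overline{(L_*-L)}\big)-1\big\|_q
\]
for all fixed $\alpha,\beta\in\mathbb C$ and $q\ge1$.
\end{lem}

\begin{proof}
Let each $f_j$ depend only on the primes in $\mathcal P_j$. Lemma~\ref{lem:exp} and \eqref{eq:block} show that $\E\,\e^{\Re(wL_j)}\asymp_w1$ for every $w\in\mathbb C$. By independence and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:indep}
\Big\|\prod_j(1+f_j)-1\Big\|_q\le\prod_j(1+\|f_j\|_q)-1,\qquad\|f_j\|_q\ll(\E|f_j|^{2q})^{1/(2q)}.
\end{equation}
Put $q_0=8(m+1)$ and $n=2q_0K_j$. The elementary bound $\E|\sum_pc_pX(p)|^{2n}\le n!\,(\sum_p|c_p|^2)^n$ and \eqref{eq:block} give
\[
(\E\,v_j^{2n})^{1/(2n)}\ll\sqrt n\,(1+R\sqrt{\omega_j})\ll\sqrt{K_j}+\varepsilon K_j.
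\]
This is at most $\eta K_j/4$ if $\varepsilon$ is small and $\psi$ is large. Then $(\E\rho_j^{2q_0})^{1/(2q_0)}\le2\e^{-K_j/10}$, and the first assertion follows from \eqref{eq:indep} with $f_j=\rho_j$.

Since $\rho_j\ge1$ off $\Omega_j$, we also get $\mathbb P(\Omega_j^c)\le2\e^{-K_j/10}$. For the second assertion take $f_j=\mathbf 1_{\Omega_j^c}(\e^{-\alpha L_j-\beta\overline{L_j}}-1)$ in \eqref{eq:indep}. A further application of Cauchy--Schwarz gives $\|f_j\|_q\ll\mathbb P(\Omega_j^c)^{1/(4q)}$, and the sum of these bounds is negligible.
\end{proof}

\subsection{Transfer to the vertical line}

We fix $\eta$ and $\varepsilon$ as above, and define a measure $\mu$ on $[T,2T]$ by
\[
\mu(f)=\delta^{k^2}\E_T\big[|Z_*|^{2k}f\big].
\]

\begin{lem}\label{lem:transfer}
Let $1\le n\le m+1$ be an integer and $d\in\{0,1\}$. Then $\mu(1+|Y|^{2n})\ll1$, and $\mu(\cR)$ and $\mu(|S_d/Z_*-Y^d|^{2n})$ are negligible.
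\end{lem}

\begin{proof}
Suppose that $f$ or $fZ_*$ is a polynomial of height at most $T^{2\theta}$. Then $|Z_*|^{2k}|f|^{2n}=Q|Z_*|^{2\alpha}$, where $\alpha\in\{k,k-n\}$ and $Q\ge0$ has height at most $T^{4n\theta}$. Majorize $|Z_*|^{2\alpha}$ by Lemma~\ref{lem:approx}. As $(4n+1)\theta\le1/4$, we may apply \eqref{eq:mean}. By H\"older's inequality and Lemma~\ref{lem:errors},
\begin{equation}\label{eq:onesided}
\mu(|f|^{2n})\ll\widetilde\E\big[|f|^{2n}|Z_*/Z|^{2k}(1+\cR)\big]\ll\|f\|_{4n}^{2n}.
\end{equation}
The choices $f=1$ and $f=Y$ give the first assertion. The choice $f=Y^d\cR$ shows that $\mu(|Y^d\cR|^{2n})$ is negligible, and hence so is $\mu(\cR)$.

Now let $U$ be the approximation to $Z_*$ from Lemma~\ref{lem:approx}, and take $f=(S_d-UY^d)/Z_*$. This differs by at most $|Y^d|\cR$ from
\[
\frac{S_d}{Z_*}-Y^d=\frac Z{Z_*}\Big(\frac{S_d}Z-Y^d\Big)+\Big(\frac Z{Z_*}-1\Big)Y^d.
\]
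By Lemmas~\ref{lem:tilted} and~\ref{lem:errors}, $\|f\|_{4n}$ is negligible. So $\mu(|f|^{2n})$ is negligible by \eqref{eq:onesided}, and the last assertion follows.
\end{proof}

We can now compare the weighted Fourier transforms.

\begin{prop}\label{prop:fourier}
Let $w\in\{s,k\}$. Uniformly for $\xi\in\mathbb R^2$ with $|\xi|\le R$, the quantity
\[
\delta^{k^2}\Big(\E_T\big[|Z_*|^{2w}\e^{\ii\xi\cdot Y}\big]-\E\big[|\zeta(\sigma,X)|^{2w}\e^{\ii\xi\cdot W}\big]\Big)
\]
is negligible.
\end{prop}

\begin{proof}
Let $F=|Z_*|^{2w}\e^{\ii\xi\cdot Y}$, so that $|F|=|Z_*|^{2k}$. Lemma~\ref{lem:approx} and \eqref{eq:mean} give
\[
\delta^{k^2}|\E_TF-\E F|\ll\mu(\cR)+\widetilde\E\big[|Z_*/Z|^{2k}(T^{-1/4}+\cR)\big].
\]
Moreover,
\[
\delta^{k^2}\big|\E F-\E[|\zeta(\sigma,X)|^{2w}\e^{\ii\xi\cdot W}]\big|\ll\big\||Z_*/Z|^{2w}-1\big\|_1+\big\||\zeta(\sigma,X)/Z|^{2w}-1\big\|_1+R\|W-Y\|_1.
\]
All terms on the right are negligible by Lemmas~\ref{lem:tilted}, \ref{lem:errors} and~\ref{lem:transfer}.
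\end{proof}

\section{Complex moments of the derivative of the zeta function}\label{sec:zeta}

In this section $s$ and $h$ are as in Theorem~\ref{thm:compare}, and $h_0=\Re(h)$. Thus $0<h_0\le k\le m$.

\subsection{Smoothing the singularity at the origin}

We first prove the analogue of Theorem~\ref{thm:compare} for the modified Euler product.

\begin{prop}\label{prop:smooth}
One has
\[
\E_T\big[|Z_*|^{2s}|Y|^{2h}\big]=\E\big[|\zeta(\sigma,X)|^{2s}|W|^{2h}\big]+O\big(\delta^{-k^2}\psi^{-1-h_0}\big).
\]
\end{prop}

\begin{proof}
Fix a Schwartz function $\phi$ on $\mathbb C=\mathbb R^2$ whose Fourier transform is nonnegative, equal to $1$ near the origin, and supported in $|\xi|\le1/2$. Then $\phi(0)>0$, $\int\phi=1$, and all higher moments of $\phi$ vanish. Put $\Psi=(1+|\cdot|)^{-3}*|\phi|^2$. We have $\Psi(z)\asymp(1+|z|)^{-3}$, and $\widehat\Psi$ is supported in the unit disc.

Let $f(z)=|z|^{2h}$. We claim that $f*\phi-f\ll\Psi$. This is clear for $|z|\le1$. For $|z|>1$, expand $f(z-u)$ in $u$ by Taylor's formula, with remainder of a fixed order $n\ge2h_0+3$. The Taylor polynomial integrates against $\phi(u)$ to $f(z)$. For $|u|\le|z|/2$ the remainder is $O(|z|^{2h_0-n}|u|^n)$. The range $|u|>|z|/2$ contributes $O(|z|^{-3})$ by the rapid decay of $\phi$. This proves the claim.

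Now define
\[
F(z)=R^{-2h}(f*\phi)(Rz)\,\frac{\phi(R^{-2-2h_0}z)}{\phi(0)}.
\]
By the claim and the homogeneity of $f$,
\begin{equation}\label{eq:Ff}
|F(z)-f(z)|\ll R^{-2h_0}\Psi(Rz)+R^{-2-2h_0}|z|^{2h_0+1}.
\end{equation}
The functions $F$ and $\Psi(R\,\cdot)$ have $L^1$ norm $O(R^C)$, and their Fourier transforms are supported in $|\xi|\le R$. These transforms therefore also have $L^1$ norm $O(R^C)$. By Fourier inversion and Proposition~\ref{prop:fourier}, both
\[
\delta^{k^2}\Big(\E_T\big[|Z_*|^{2s}F(Y)\big]-\E\big[|\zeta(\sigma,X)|^{2s}F(W)\big]\Big)
\quad\text{and}\quad
\mu(\Psi(RY))-\int\Psi(Rz)\dd\nu_{\sigma,k}(z)
\]
are negligible. Proposition~\ref{prop:density} gives $\varrho_{\sigma,k}(z)\ll\e^{-|z|}$. Hence the last integral is $O(R^{-2})$, and so is $\mu(\Psi(RY))$. From \eqref{eq:Ff} and Lemma~\ref{lem:transfer} we conclude that
\[
\mu\big(|F(Y)-f(Y)|\big)+\int|F-f|\dd\nu_{\sigma,k}\ll R^{-2-2h_0}\ll\psi^{-1-h_0}.
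\]
This allows us to replace $F$ by $f$ on both sides.
\end{proof}

\subsection{Removal of the truncation}

We use the following theorem of Gabriel \cite{Gabriel} (see also \cite{HB}). Let $F$ be holomorphic on a closed vertical strip and tend to zero uniformly at infinity there. Then, for every $q>0$, the integral $\int_{\mathbb R}|F(x+\ii t)|^q\dd t$ is a log-convex function of $x$.

\begin{lem}\label{lem:convex}
Let $q>0$, $f\in\{\zeta,\zeta'\}$, $0\le\sigma_1\le\sigma_2\le\sigma_3\le3$ and $T/4\le T_1<T_2\le8T$. For large $T$,
\[
\int_{T_1}^{T_2}|f(\sigma_2+\ii t)|^q\dd t\ll_q1+\int_{T_1-\sqrt T}^{T_2+\sqrt T}\big(|f(\sigma_1+\ii t)|^q+|f(\sigma_3+\ii t)|^q\big)\dd t.
\]
\end{lem}

\begin{proof}
Apply Gabriel's theorem to $F(w)=f(w)(w-1)^2T^{-2}\e^{(w-\ii u)^2}$. The integral on the middle line is at most the sum of those on the outer lines. Integrate this inequality over $u\in[T_1-1,T_2+1]$. Since $f(w)(w-1)^2$ has polynomial growth in the strip, the values of $t$ outside $[T_1-\sqrt T,T_2+\sqrt T]$ contribute $O_q(1)$.
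\end{proof}

The next lemma is the only place in the proof of Theorem~\ref{thm:compare} where $I_k$ enters.

\begin{lem}\label{lem:tail}
For $d\in\{0,1\}$,
\[
\E_T\big|\delta^d\zeta^{(d)}(\sigma+\ii t)-S_d\big|^{2k}\ll\psi^{2k}\e^{-k\theta\psi/4}\big(1+I_k(4T)\big).
\]
\end{lem}

\begin{proof}
For integers $|n|\le\sqrt T$, let $M_n(t)$ be the maximum of $|\zeta(\sigma-\delta/4+\ii t+\ii y/\ell)|$ over $|y-n|\le1$. Use \eqref{eq:mellinT} with $\lambda=\delta/4$ and $A=2+1/k$. The integral there is
$O(\psi\,\e^{-\theta\psi/8}\max_n(1+|n|)^{-1/k}M_n(t))$. Therefore
\[
\big|\delta^d\zeta^{(d)}(\sigma+\ii t)-S_d\big|^{2k}\ll\psi^{2k}\e^{-k\theta\psi/4}\sum_n\frac{M_n(t)^{2k}}{(1+|n|)^2}+T^{-2k}.
\]
Since $|\zeta|^{2k}$ is subharmonic, $M_n(t)^{2k}$ is at most four times its mean over the disc of radius $2/\ell$ about $\sigma-\delta/4+\ii t+\ii n/\ell$. As $2/\ell\le\delta/4$, we obtain
\[
\E_TM_n^{2k}\ll\sup_{1/2\le x\le\sigma}\frac1T\int_{T/2}^{3T}|\zeta(x+\ii t)|^{2k}\dd t\ll1+I_k(4T),
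\]
by Lemma~\ref{lem:convex} with $\sigma_1=1/2$ and $\sigma_3=2$. Finally, $T^{-2k}\le\e^{-2k\psi}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:compare} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Take $c_*=k\theta/8$, and consider the vectors
\[
\mathbf z=\big(\zeta(\sigma+\ii t),\,\delta\zeta'(\sigma+\ii t)\big),\qquad\mathbf z_*=(Z_*,\,Z_*Y).
\]
By Lemma~\ref{lem:tail} and \eqref{eq:hyp}, $\delta^{k^2}\E_T|\delta^d\zeta^{(d)}(\sigma+\ii t)-S_d|^{2k}$ is negligible. By Lemma~\ref{lem:transfer} with $n=m\ge k$ and H\"older's inequality, so is
\[
\delta^{k^2}\E_T|S_d-Z_*Y^d|^{2k}=\mu\big(|S_d/Z_*-Y^d|^{2k}\big).
\]
Hence $\delta^{k^2}\E_T|\mathbf z-\mathbf z_*|^{2k}$ is negligible. Lemma~\ref{lem:transfer} also gives $\delta^{k^2}\E_T|\mathbf z_*|^{2k}\ll1$.

Let $\mathcal F(z_0,z_1)=|z_0|^{2s-2h}|z_1|^{2h}$, where the first factor is absent if $h=s$. By our assumption on $h$, the function $\mathcal F$ is H\"older continuous on bounded sets, with some exponent $\kappa\in(0,2k)$. It is homogeneous of degree $2s$, and so
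\[
|\mathcal F(\mathbf z)-\mathcal F(\mathbf z_*)|\ll|\mathbf z-\mathbf z_*|^{2k}+|\mathbf z-\mathbf z_*|^\kappa|\mathbf z_*|^{2k-\kappa}.
\]
By H\"older's inequality, $\delta^{k^2}\E_T|\mathcal F(\mathbf z)-\mathcal F(\mathbf z_*)|$ is negligible. Since $\mathcal F(\mathbf z_*)=|Z_*|^{2s}|Y|^{2h}$, Proposition~\ref{prop:smooth} now gives
\[
\E_T\mathcal F(\mathbf z)=\E\big[|\zeta(\sigma,X)|^{2s}|W|^{2h}\big]+O\big(\delta^{-k^2}\psi^{-1-h_0}\big).
\]
Dividing by $\delta^{2h}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Under \eqref{eq:sharp} we have $I_k(4T)\ll\delta^{-k^2}\psi^{k^2}$. Since $T^{c_*\delta}=\e^{c_*\psi}$, the condition \eqref{eq:hyp} holds for large $\psi$. Apply Theorems~\ref{thm:compare} and~\ref{thm:random} with $h=s$ and $N=1$, and note that $|\delta^{s^2+2s}|=\delta^{k^2-b^2+2k}$.
\end{proof}

\section{Real moments}

In this section $s=k$ is real.

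\subsection{Necessity of the hypotheses and proof of Theorem~\ref{thm:equiv}}

We begin by showing that bounds for $\zeta'$ off the critical line give bounds for $\zeta$ on it.

\begin{lem}\label{lem:converse}
Fix $k>0$ and $0<\delta_0\le1/2$. Let $T$ be large and $0<\delta_1\le\delta_0$, and suppose that
\begin{equation}\label{eq:conv}
\int_{T/4}^{8T}\big|\zeta'\big(\tfrac{1+\delta}2+\ii t\big)\big|^{2k}\dd t\ll T\delta^{-k^2-2k}\qquad(\delta_1\le\delta\le\delta_0).
\end{equation}
Then
\[
\int_T^{2T}|\zeta(\tfrac12+\ii t)|^{2k}\dd t\ll T^{1+2k\delta_1}\delta_1^{-k^2},
\]
with a constant depending only on $k$, $\delta_0$ and the constant in \eqref{eq:conv}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:convex} with $\sigma_3=3$, the bound \eqref{eq:conv} extends to $\delta_1\le\delta\le5$ if the range of integration is reduced to $[T/3,4T]$. Put $r_n=2^n\delta_1$, and let $N$ be the least integer with $r_N>3/5$. For $0\le n<N$, the discs of radius $r_n/2$ about the points of the segment from $\frac12+r_n+\ii t$ to $\frac12+r_{n+1}+\ii t$ lie in the strip $(1+r_n)/2\le\Re w\le2$. Bounding $|\zeta'|^{2k}$ on the segment by its means over these discs gives
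\[
\int_{T/2}^{3T}\big|\zeta(\tfrac12+r_n+\ii t)-\zeta(\tfrac12+r_{n+1}+\ii t)\big|^{2k}\dd t\ll r_n^{2k}\cdot Tr_n^{-k^2-2k}=Tr_n^{-k^2}.
\]
These bounds decrease geometrically, and $\zeta(\frac12+r_N+\ii t)\ll1$. Sum over $n$, using Minkowski's inequality if $2k\ge1$ and subadditivity otherwise. We find that
\[
\int_{T/2}^{3T}|\zeta(\tfrac12+\delta_1+\ii t)|^{2k}\dd t\ll T\delta_1^{-k^2}.
\]
In this range of $t$, the functional equation gives $|\zeta(\frac12-\delta_1+\ii t)|\ll T^{\delta_1}|\zeta(\frac12+\delta_1+\ii t)|$. The result follows from Lemma~\ref{lem:convex}, applied between the lines $\frac12\pm\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(i) By Corollary~\ref{cor:main}, \eqref{eq:sharp} implies \eqref{eq:joint}. Conversely, if \eqref{eq:joint} holds, there are $\delta_0\le1/2$ and $\psi_1>0$ such that its left-hand side is bounded whenever $\delta\le\delta_0$ and $\psi\ge\psi_1$. Then \eqref{eq:conv} holds for large $T$ with $\delta_1=2\psi_1/\log T$. Lemma~\ref{lem:converse} and dyadic summation give \eqref{eq:sharp}.

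(ii) Suppose that $I_k(T)\ll_\epsilon T^\epsilon$, and let $\Re(s)=k$. For fixed $\sigma$, the condition \eqref{eq:hyp} holds for all large $T$. By Theorem~\ref{thm:compare} and dyadic summation, the inner limit in Conjecture~\ref{con:SW} is $\E|\zeta'(\sigma,X)|^{2s}$. Theorem~\ref{thm:random} gives the outer limit.

Conversely, the conjecture at $s=k$ implies that the inner limit is finite for every small fixed $\delta$. So \eqref{eq:conv} holds with $\delta_1=\delta_0$ arbitrarily small and fixed. Lemma~\ref{lem:converse} gives $I_k(T)\ll_{\delta_0}T^{2k\delta_0}$.
\end{proof}

\subsection{The twisted second moment and proof of Theorem~\ref{thm:lower}}

We keep the notation of Section~\ref{sec:poly}, with $s=k>-1$. In place of Lemma~\ref{lem:tail} we shall use the following special case of a theorem of Bettin, Chandee and Radziwi{\l}{\l} \cite[Theorem~1]{BCR}. Let $\chi$ be a fixed smooth function supported in $[1,2]$, and let $A(w)=\sum_{n\le T^{1/20}}\alpha_nn^{-w}$ with $\alpha_n\ll1$. Then
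\[
\int_{\mathbb R}|(\zeta A)(\tfrac12+\ii t)|^2\chi\Big(\frac tT\Big)\dd t=\sum_{u,v}\frac{\alpha_u\overline{\alpha_v}}{[u,v]}\int_{\mathbb R}\Big(\log\frac{t(u,v)^2}{2\pi uv}+2\gamma\Big)\chi\Big(\frac tT\Big)\dd t+O(T^{2/5}),
\]
where $\gamma$ is Euler's constant. By polarization, for coprime $u,v$ with $uv\le T^{1/40}$,
\begin{equation}\label{eq:twist}
\int_{\mathbb R}|\zeta(\tfrac12+\ii t)|^2\Big(\frac uv\Big)^{-\ii t}\chi\Big(\frac tT\Big)\dd t=\frac1{\sqrt{uv}}\int_{\mathbb R}\Big(\log\frac t{2\pi uv}+2\gamma\Big)\chi\Big(\frac tT\Big)\dd t+O(T^{1/2}).
\end{equation}
A partition of unity extends \eqref{eq:twist} to any fixed smooth $\chi$ with compact support in $(0,\infty)$.

\begin{lem}\label{lem:twisted}
Unconditionally, $\mu\big(|\delta\zeta'(\sigma+\ii t)/Z_*-Y|^2\big)$ is negligible.
\end{lem}

\begin{proof}
Let $U=\sum c(u/v)X(u)\overline{X(v)}$ be the majorant of $|Z_*|^{2k-2}$ from Lemma~\ref{lem:approx}. It involves only primes $p\le P$, and its height is at most $T^\theta\le T^{1/40}$. By H\"older's inequality and Lemma~\ref{lem:errors}, for any random variable $f$,
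\begin{equation}\label{eq:U}
\E\big[U|f|^2\big]\ll\delta^{-k^2}\|f/Z\|_4^2.
\end{equation}
With $f=1$, \eqref{eq:tilt} gives $\E U\ll\delta^{-C}\le(\log T)^C$. The same bound holds for $\E_TU$ and for each coefficient $c(u/v)$.

We claim that, for $|y|\le\sqrt T$ and $\tau=y/\ell$,
\begin{equation}\label{eq:claim}
\E_T\big[|\zeta(\tfrac12+\ii t+\ii\tau)|^2\,U\big]\ll\delta^{-k^2}\big(\psi(1+|y|)\big)^C.
\end{equation}
Replace $t$ by $t-\tau$, majorize the resulting range of integration by a fixed smooth weight $\chi(t/T)\ge0$, and apply \eqref{eq:twist} to each of the at most $T^{2\theta}$ terms of $U$. Put
\[
D(z)=\sum c(u/v)(u/v)^{\ii\tau}(uv)^{-1/2-z}.
\]
The left-hand side of \eqref{eq:claim} is then
\[
\ll1+|D(0)|\log T+|D'(0)|\ll1+(\log T)\max_{|z|=1/\log T}|D(z)|.
\]
The identity $\sum_{n\in\mathbb Z}r^{|n|}\omega^n=(1-r^2)/((1-r\omega)(1-r\overline\omega))$ holds for complex $|r|<1=|\omega|$. With $r=p^{-1/2-z}$ and $\omega=X(p)p^{-\ii\tau}$, it shows that
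\[
D(z)=\E\bigg[U\prod_{p\le P}\frac{1-p^{-1-2z}}{(1-X(p)p^{-1/2-z-\ii\tau})(1-\overline{X(p)}p^{-1/2-z+\ii\tau})}\bigg].
\]
For $|z|=1/\log T$, the product of the numerators is $O(1/\log P)$ by Mertens' theorem. Let $G_w=-\sum_{p\le P}\log(1-X(p)p^{-w})-L$. By Cauchy--Schwarz and \eqref{eq:U},
\[
D(z)\ll\frac{\delta^{-k^2}}{\log P}\max_w\|\e^{G_w}\|_4^2,
\]
where $w$ runs over $\frac12+z+\ii\tau$ and $\frac12+\overline z+\ii\tau$. The coefficients of $G_w$ are $O(n^{-2/5})$. At a prime $p\le P$ the coefficient is $O(p^{-1/2}\min(1,\delta(1+|y|)\log p))$. So \eqref{eq:primes2}, with $1/\log P$ in place of $\delta$, gives $\cN(G_w)\ll\log(\psi(1+|y|))$. The claim follows from \eqref{eq:tilt}, since $\log T/\log P=\psi^{3/4}$.

Now apply \eqref{eq:mellinT} with $d=1$ and $\lambda=\delta/2$, so that the integral lies on the critical line. By Cauchy--Schwarz in $y$ and \eqref{eq:claim},
\[
\mu\Big(\Big|\frac{\delta\zeta'(\sigma+\ii t)-S_1}{Z_*}\Big|^2\Big)\le\delta^{k^2}\E_T\big[|\delta\zeta'(\sigma+\ii t)-S_1|^2\,U\big]\ll\psi^C\e^{-\delta\ell}+T^{-1}.
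\]
This is negligible, and so is $\mu(|S_1/Z_*-Y|^2)$ by Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\delta\to0$ and $\psi\to\infty$. By Proposition~\ref{prop:fourier} and \eqref{eq:factor}, for every fixed $\xi\in\mathbb R^2$,
\[
\mu(\e^{\ii\xi\cdot Y})\longrightarrow a_k\,\e^{-\ii k\xi_1-\xi^2/4}.
\]
By Lemma~\ref{lem:twisted}, the same holds with $\delta\zeta'(\sigma+\ii t)/Z_*$ in place of $Y$. By L\'evy's continuity theorem, the image of $\mu$ under this function converges weakly to the measure with density $a_k\pi^{-1}\e^{-(x+k)^2-y^2}$. The function $|z|^{2k}$, with the value $+\infty$ at $0$ when $k<0$, is nonnegative and lower semicontinuous. Therefore
\[
\liminf\ \mu\Big(\Big|\frac{\delta\zeta'(\sigma+\ii t)}{Z_*}\Big|^{2k}\Big)\ge\frac{a_k}\pi\int_{\mathbb C}|z|^{2k}\e^{-(x+k)^2-y^2}\dd^2z=a_k\,g(k,k).
\]
By the definition of $\mu$, the quantity under the $\liminf$ is $\delta^{k^2+2k}\,\E_T|\zeta'(\sigma+\ii t)|^{2k}$.
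\end{proof}

\end{document}
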